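\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\E{\mathbb E}\def\bP{\mathbf P}
\def\W{\mathcal W}\def\cL{\mathcal L}\def\cG{\mathcal G}
\def\one{\mathbf 1}\def\ii{\mathrm i}\def\eps{\varepsilon}
\def\sc#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{The boundary and the local limit law\\ of multicolour P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Take an irreducible balanced P\'olya urn with any number of colours. Which laws on sequences of colours agree with the urn once the number of drawings of each colour is given? For the original P\'olya urn, the answer is de Finetti's theorem. We determine all the extreme laws of this kind under which every colour keeps a positive lower frequency, with no assumption on the spectrum. They correspond bijectively to pairs. The first member is a class of persistent orbits of a competitive Lotka--Volterra system. The second is a value of a martingale limit, which generalizes the variable $W$ of large urns. When the replacement matrix is positive with a dominant diagonal, we obtain the whole Martin boundary of extreme points, and it is stratified like a simplex. Besides the classical threshold $1/2$ for the eigenvalues, a second one appears at $0$.

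We also prove a uniform multivariate local limit theorem for irreducible urns with bounded, possibly random, replacements, balanced or not. It covers the small, critical and large components together.

\tableofcontents

\section{Introduction}

A P\'olya urn holds balls of $d$ colours and grows by reinforcement. At each step a ball is picked at random and returned. If its colour is $i$, then $R_{ij}$ balls of colour $j$ are added, for every $j$. Let $N_n\in\N^d$ record how many times each colour has been picked in $n$ steps. When all rows of $R$ have the same sum $S$, two situations are classical.

\medskip\noindent{\it (i)} If $R=SI$, the sequence of colours is exchangeable. By de Finetti's theorem, the laws that agree with the urn conditionally on each $N_n$ are the mixtures of i.i.d.\ sequences. The extreme ones form a simplex, which Blackwell and Kendall \cite{BK} identified as the Martin boundary of the urn.

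\medskip\noindent{\it (ii)} If $R$ is irreducible, $N_n/n$ has a deterministic limit, and the fluctuations depend on the eigenvalues $\lambda\ne1$ of $R/S$. They are Gaussian in the directions where $\Re\lambda\le1/2$. In the \emph{large} directions, where $\Re\lambda>1/2$, they have order $n^\lambda$ and an almost sure amplitude $W$ (Athreya and Karlin \cite{AK}, Janson \cite{Jan}, Pouyanne \cite{Pou}).

\medskip
For two colours, Chauvin, Mailler and Pouyanne \cite{CMP}, continuing \cite{CPS}, characterized $W$ by smoothing equations. They proved that it has a continuous density and is determined by its moments. Mailler \cite{Mai} obtained densities and moment determinacy for more colours. In \cite{CMP}, plots of the exact distribution at finite time are also read as approximations of the density of $W$.

Two questions underlie this comparison between (i) and (ii). What replaces de Finetti's theorem for an irreducible urn, and does $W$ play the part of the Dirichlet limit? Are the point probabilities of the urn really governed by the density of $W$?

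On the first question, the known answers concern two colours or one type. Gnedin and Olshanski \cite{GO} found the boundary of the Eulerian triangle, that is, of the urn $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Other number triangles are treated in \cite{GP,Gne}, and one-type branching processes in \cite{Ove,AD}. On the second question, local limit laws are known for solvable two-colour urns \cite{FDP,Mor} and for the one-dimensional elephant random walk \cite{FHM,MT}, whose superdiffusive case is due to Trinas and Valle \cite{TV}. We know of no general result on either question for three colours or more.

Our answer to the first question involves a dynamical system. Theorem~\ref{th:interior} builds every extreme law with positive frequencies from an orbit of
\[
\dot y_i=y_i\Big(1-\sum_j\frac{R_{ij}}S\,y_j\Big)
\]
and a value of a martingale limit. The constant orbit gives the urn conditioned on $W$. There are usually other orbits. Each eigenvalue with $0<\Re\lambda\le1/2$ contributes extreme laws that obey the law of large numbers of the urn without being conditionings on $W$ (Corollary~\ref{cor:hyp}). Periodic orbits give laws whose frequencies oscillate for ever. For a dominant diagonal, Theorem~\ref{th:faces} lists all the extreme laws. For other matrices, the extreme laws under which some colour has lower frequency zero are not classified here. Theorem~\ref{th:llt} answers the second question.

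Several tools are borrowed. The embedding in continuous time comes from \cite{AK}, and the use of a nonlinear differential system for generating functions is central in \cite{FDP}. Propagating a Fourier bound through a branching structure goes back to Dubuc and Seneta \cite{DS} and Liu \cite{Liu}. Tilting a process to make its endpoint typical is the method of Ney and Spitzer \cite{NS} for random walks. For an urn, the tilt changes with time, and one has to show that it does not degenerate over an unbounded interval. We do this by splitting a bridge into two halves, each dominated by a branching process, and by an induction that runs backwards in time.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:branching} gives local estimates for branching processes with varying rates, and Section~\ref{sec:llt} deduces the local limit theorem. The boundary is studied in Sections~\ref{sec:interior} and~\ref{sec:faces}. An appendix collects the standard facts that we use.

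\section{P\'olya urns: definitions and main results}\label{sec:results}

\subsection{Balanced urns and their boundary}

Let $R$ be an irreducible $d\times d$ matrix with entries in $\N=\{0,1,\dots\}$, and let $\alpha\in\N^d\setminus\{0\}$ be the initial composition. A ball of colour $i$ has an activity $a_i>0$ and is drawn with probability proportional to it. The urn is \emph{balanced} if the matrix
\[
Q=(R_{ij}a_j)_{i,j}
\]
is stochastic. Uniform drawings with row sums $S$ correspond to $a_i=1/S$. Let $\pi$ be the invariant probability vector of $Q$. After drawings with counts $N$, the composition and the total activity are
\[
U(N)=\alpha+NR,\qquad \nu(N)=\sum_ia_iU_i(N)=\nu(0)+|N|,
\]
where $|\cdot|$ is the $\ell^1$ norm. A \emph{state} is a possible value of some $N_n$. We write $\bP$ for the law of the urn, and $P(N\to M)$ for the probability of visiting $M$ from $N$. The Martin kernel is $K(N,M)=P(N\to M)/P(0\to M)$.

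A law on sequences of colours is \emph{compatible} with the urn if, for each $n$, the vector $N_n$ is a state and the conditional law of the first $n$ colours given $N_n$ is the same as under $\bP$. These are the laws $\bP^h$ with density $h(N_n)$ on the first $n$ drawings, where $h\geq0$ is harmonic for the chain $(N_n)$ and $h(0)=1$. The \emph{boundary} is the set of extreme compatible laws, or of the corresponding functions $h$. Each compatible law is a unique mixture of boundary points. We call a boundary point \emph{interior} if, almost surely, $\liminf N_{n,i}/n>0$ for every $i$.

\subsection{Description of the boundary}

Consider the competitive Lotka--Volterra system, with equilibrium $\one=(1,\dots,1)$,
\begin{equation}\label{LV}
\dot y_i=y_i\big(1-(Qy)_i\big),\qquad 1\le i\le d .
\end{equation}
A solution is \emph{persistent} if it is defined on some $[s,\infty)$ and stays in a compact subset of $(0,\infty)^d$. Two persistent solutions are \emph{equivalent} if $\int^\infty|y-y'|^2e^t\,dt<\infty$.

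Fix a persistent $y$. Let $\P^y_{s,N}$ be the law of the counts $N(t)$ of the continuous-time urn that starts from $N$ at time $s$, and in which each ball of colour $i$ is drawn at rate $a_iy_i(t)$. Let $\cL_y$ be the vector space of the solutions of the variational equation
\begin{equation}\label{var}
\dot\theta=-Q\diag(y)\,\theta
\end{equation}
such that $\int^\infty|\theta|^2e^t\,dt<\infty$. It contains $\theta^*(t)=e^{-t}Qy(t)$. We shall see that
\[
\W(\theta)=\lim_{t\to\infty}\sc{\theta(t)}{N(t)},\qquad\theta\in\cL_y,
\]
exists almost surely, and that $\W\in\cL_y^*$ has a continuous density $p^y_{s,N}$ when $|N|$ is large. Put $\mathcal A_y=\{w\in\cL_y^*:w(\theta^*)=1\}$ and $y^N=\prod_iy_i^{N_i}$.

\begin{Th}[Interior of the boundary]\label{th:interior}
Consider an irreducible balanced urn.
\begin{enumerate}[(i)]
\item For each persistent $y$ and each $w\in\mathcal A_y$, there is an interior boundary point $h_{y,w}>0$, independent of $s$, such that for $|N|$ large
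\begin{equation}\label{hformula}
h_{y,w}(N)=\mathrm{const}\cdot\Gamma(\nu(N))\,e^{-s|N|}\,y(s)^N\,p^y_{s,N}(w).
\end{equation}
\item Every interior boundary point is of this form.
\item The map $w\mapsto h_{y,w}$ is injective. Two persistent solutions give the same family of boundary points if they are equivalent, and disjoint families otherwise.
\item Let $\bar N$ be any real solution of $\frac d{dt}\bar N_i=a_iy_iU_i(\bar N)$ with $\sum_i\bar N_i(t)\sim e^t$. Under $h_{y,w}$, almost surely, $N_{n,i}\sim\bar N_i(\log n)$ for all $i$. Moreover, $N_n/n\to\pi$ if and only if $y(t)\to\one$.
\end{enumerate}
\end{Th}

Let $d_0$ and $d_{1/2}$ be the numbers of eigenvalues of $Q$ with real part greater than $0$ and $1/2$ respectively, counted with multiplicity. The vector $W$ of all large amplitudes is defined in Section~\ref{sec:general}; it has dimension $d_{1/2}-1$.

\begin{Cor}\label{cor:hyp}
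Suppose that $Q$ has no eigenvalue of real part $0$. The boundary points under which $N_n/n\to\pi$ form a family with $d_0-1$ free real parameters: $d_0-d_{1/2}$ for the class of $y$, and $d_{1/2}-1$ for $w$. Those with $y=\one$ are the laws of the urn conditioned on $W=w$, where $w$ is arbitrary. They exhaust the family if and only if no eigenvalue has real part in $(0,1/2]$.
\end{Cor}

For a nonempty set $I$ of colours, let $R_I$ and $\alpha_I$ be the restrictions of $R$ and $\alpha$ to $I$.

\begin{Th}[The whole boundary]\label{th:faces}
Suppose that all entries of $R$ and $\alpha$ are positive and that
\begin{equation}\label{DD}
\beta:=\max_j\sum_{i\ne j}\frac{R_{ji}}{R_{ii}}<1 .
\end{equation}
Then, for every nonempty $I$, there are unique positive activities that make $(R_I,\alpha_I)$ a balanced urn. The boundary is the disjoint union, over $I$, of the interiors of the boundaries of these sub-urns. The piece indexed by $I$ is the family given by Corollary~\ref{cor:hyp} for the sub-urn, and it has $\mathrm{card}(I)-1$ parameters.
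\end{Th}

With row sums $S$, Condition \eqref{DD} holds as soon as $R_{ii}>S/2$ for all $i$. For two colours it says that the second eigenvalue is positive, so the matrices of \cite{CMP} satisfy it.

\begin{Rem}\rm
For $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have $d_0=1$. Only the urn itself then obeys the law of large numbers, in agreement with \cite{GO}. For the circulant matrix with first row $(1,2,0)$, System \eqref{LV} is a model of May and Leonard \cite{ML}. The triangle $y_1+y_2+y_3=3$ is invariant and $y_1y_2y_3$ is conserved on it. Its interior is therefore filled with periodic orbits around $\one$. They give boundary points under which $N_n/n$ has no limit.
\end{Rem}

\subsection{General urns and their local limit law}\label{sec:general}

We now allow random replacements, removal of the drawn ball, and lack of balance. A configuration is a vector $z\in\Z^D$, with $D>d$. Its first $d$ coordinates are the numbers of balls, and $\#z$ denotes their sum. The other coordinates are arbitrary counters, the last of which counts the drawings.

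There are finitely many \emph{moves} $k$. Each has a colour $i(k)$, a weight $r_k>0$ and an increment $\zeta_k\in\Z^D$ with $\zeta_{k,D}=1$. The chain $(Z_n)$ starts with at least one ball, and moves from $z$ to $z+\zeta_k$ with probability proportional to $r_kz_{i(k)}$. We assume the following.
\begin{itemize}
\item For $j\le d$, we have $\zeta_{k,j}\ge0$ if $j\neq i(k)$, and $\zeta_{k,i(k)}\ge-1$.
\item $\#\zeta_k\ge0$ for all $k$, and $\#\zeta_k>0$ for some $k$.
\item Every colour has a move, and a single ball of any colour can produce a ball of any other colour through a sequence of moves.
\end{itemize}

Let $\Lambda$ be the lattice generated by the $\zeta_k$, and let $E$ be its real span. Put $Az=\sum_kr_kz_{i(k)}\zeta_k$. Rescale the weights so that the Perron root of $A$ is $1$, and let $Av=v$ with $v_D=1$. Then $E=\R v\oplus E_L\oplus E_G$, where $E_L$ and $E_G$ are the spectral subspaces of $A$ for $1/2<\Re\lambda<1$ and for $\Re\lambda\le1/2$. Write $x=x_Pv+x_L+x_G$ accordingly. On $E_G$, define the positive definite matrices
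\[
B=\sum_kr_kv_{i(k)}(\zeta_k)_G(\zeta_k)_G^{\top},\qquad
B_t=\int_0^te^{t-r}e^{rA}Be^{rA^{\top}}dr,
\]
and let $\varphi$ be the standard Gaussian density. Put
\[
J_nx=\big(n^{-A}x_L,\ B_{\log n}^{-1/2}x_G\big).
\]
Let $\omega_n$ be the volume of a cell of the affine lattice $J_n\{x\in\Lambda:x_D=n\}$ in $E_L\times E_G$. It is a constant multiple of $n^{-\tau}(\det B_{\log n})^{-1/2}$, where $\tau$ is the trace of $A$ on $E_L$.

\begin{Th}[Local limit theorem]\label{th:llt}
The almost sure limit $W=\lim n^{-A}(Z_n-Z_0)_L$ has a continuous density $f$ on $E_L$, which vanishes at infinity, and
\[
\sup_{x\in\Lambda,\ x_D=n}\Big|\,\omega_n^{-1}\,\bP(Z_n-Z_0=x)-(f\otimes\varphi)(J_nx)\Big|\ \longrightarrow\ 0 .
\]
\end{Th}

A zero-dimensional factor is read as $1$. No diagonalizability or aperiodicity assumption is needed. The theorem applies to the urns of \cite{CMP}, to the vector of node types of an $m$-ary search tree for every $m\geq3$, and to the elephant random walk in every dimension, with memory parameter in $(0,1)$.

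\section{Branching processes with varying rates}\label{sec:branching}

\subsection{Notations and first estimates}

Keep the moves of Section~\ref{sec:general}. Let each ball of colour $i(k)$ now trigger move $k$ at a continuous rate $r_k(t)\in[1/\kappa,\kappa]$, for $t\geq0$. This defines a branching process $Z(t)$. Its law is $\P_{s,z}$ when it starts from $z$ at time $s$, and $\P_{s,i}$ when it starts from one ball of colour $i$. Unless stated otherwise, constants depend only on the urn and on $\kappa$. The constants $c,C$ may change from line to line.

The mean solves $\dot x=A(t)x$, where $A(t)z=\sum_kr_k(t)z_{i(k)}\zeta_k$. Let $\bar Z$ be the solution with $\bar Z(0)=v$, and put $\mu=\#\bar Z$, which is nondecreasing. Any fixed feasible sequence of moves has probability at least $c$ in half a unit of time. Hence the mean matrices over such intervals have entries bounded above and below, and one ball becomes at least two with probability at least $c$. It follows that, for $i,j\le d$ and $s\le t$,
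\begin{equation}\label{means}
\bar Z_j(t)\asymp\mu(t),\qquad ce^{c(t-s)}\le\frac{\mu(t)}{\mu(s)}\le e^{C(t-s)},\qquad
\E_{s,i}Z_j(t)\le C\frac{\mu(t)}{\mu(s)} .
\end{equation}
The last inequality can be reversed, with another constant, when $t\ge s+1/2$.

For any real solution $x$ of the mean equation, the ratios $x_j/\bar Z_j$, $j\le d$, evolve over each unit of time by a stochastic matrix with entries at least $c$. They therefore have a common limit, which is linear in $x(s)$:
\begin{equation}\label{doeblin}
\Big|\frac{x_j(t)}{\bar Z_j(t)}-\sc{u(s)}{x(s)}\Big|\le Ce^{-c(t-s)}\max_{i\le d}\frac{|x_i(s)|}{\mu(s)} .
\end{equation}
Here $u_i(s)\asymp1/\mu(s)$ for $i\le d$, and $u_i(s)=0$ for $i>d$.

A \emph{dual solution} is a solution of $\dot\theta=-A(t)^\top\theta$; for instance, $u$ is one. For each of them,
\[
H^\theta_t=\sc{\theta(t)}{Z(t)}-\sc{\theta(s)}{Z(s)}
\]
is a martingale. It vanishes for the constant solutions in $E^\perp$, so we work modulo $E^\perp$, with the norm $\|\theta\|^2=\sum_k\sc\theta{\zeta_k}^2$. Let $\Theta$ be the resulting space of dual solutions. Define the quadratic forms
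\[
\Sigma_{s,T}(\theta)=\int_s^T\sum_kr_k\bar Z_{i(k)}\sc\theta{\zeta_k}^2\,dt\asymp\int_s^T\|\theta\|^2\mu\,dt,
\qquad V_{s,T}=\frac{\Sigma_{s,T}}{\mu(s)} .
\]
The variance of $H^\theta_T$ is the first integral with $\E Z$ in place of $\bar Z$. Since $\|\dot\theta\|\le C\|\theta\|$, Estimates \eqref{means} give, for $T\ge s+1$ and $t\in[s,T]$,
\begin{equation}\label{variance}
\|\theta(t)\|^2\le C\,V_{s,T}(\theta)\frac{\mu(s)}{\mu(t)},\qquad
\Var_{s,z}H_T^\theta\asymp\#z\,V_{s,T}(\theta).
\end{equation}

Let $\cL=\{\theta\in\Theta:\Sigma_{0,\infty}(\theta)<\infty\}$; it contains $u$. Under $\P_{s,z}$ we have
\begin{equation}\label{drift}
\sc{\theta(t)}{Z(t)-z}=H^\theta_t+\int_s^t\sc{\theta(r)}{A(r)z}\,dr .
\end{equation}
For $\theta\in\cL$, by \eqref{variance}, this converges almost surely and in $L^2$ to a limit $\W(\theta)$. The limit is unchanged if $z$ is replaced by another point of $z+E$ on the left-hand side. We put $\xi=\W(u)=\lim\sc{u(t)}{Z(t)}\ge0$.

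\subsection{Laplace and Fourier transforms}

\begin{Lem}\label{laplace}
There is $c_0>0$ such that, if $T\ge s+1$ and $V=V_{s,T}(\theta)\le c_0$, then
\[
\log\E_{s,z}e^{H^\theta_T}\asymp\#z\,V,\qquad
\E_{s,z}e^{\ii H^\theta_T}=\exp\Big(-\tfrac12\Var H^\theta_T+O(\#z\,V^{3/2})\Big).
\]
Moreover, the solution of
\begin{equation}\label{psi}
\dot\psi_j=-\sum_{k:\,i(k)=j}r_k\big(e^{\sc\psi{\zeta_k}}-1\big),\qquad\psi(T)=\theta(T),
\end{equation}
exists on $[s,T]$ and satisfies $\|\psi\|\le C\sqrt V$.
\end{Lem}

\begin{proof}
Put $\mu_s=\mu/\mu(s)$ and $I(t)=\int_t^T\|\psi\|^2\mu_s$. Solve \eqref{psi} backwards as long as $\|\psi\|\le1$. The difference $\psi-\theta$ solves the dual equation with the forcing terms $\sum_{i(k)=j}r_k(e^x-1-x)$, where $x=\sc\psi{\zeta_k}$. These terms lie in $[0,C\|\psi\|^2]$. Variation of constants and \eqref{means} give
\[
0\le\psi_j(t)-\theta_j(t)\le CI(t)/\mu_s(t).
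\]
Since $\int_s^\infty\mu_s^{-1}\le C$, we deduce $I(t)\le CV+CI(t)^2$. For $V$ small, continuity forces $I\le2CV$. Then $\|\psi\|\le C\sqrt V<1$ by \eqref{variance}, and the solution reaches time $s$.

The process $e^{\sc{\psi(t)}{Z(t)}}$ is a martingale. Indeed, up to normalization, it is the density of the nonexplosive process with rates $r_ke^{\sc\psi{\zeta_k}}$. Thus
\[
\log\E e^{H_T^\theta}=\sc{\psi(s)-\theta(s)}z\le C\#z\,V .
\]
Applying this to multiples of $\pm\theta$ shows that $\E_{s,i}|H^\theta_T|^3\le CV^{3/2}$. For one ball, the remaining assertions follow from \eqref{variance}, from Taylor's formula and from $e^x\ge1+x+x^2/2+x^3/6$, after decreasing $c_0$. The descendants of distinct balls are independent, which gives the general case.
\end{proof}

Let $\ell$ be a linear form of bounded norm, and let $\theta$ be the dual solution with $\theta(t)=\ell$. By \eqref{means}, $\|\theta(r)\|\le C\mu(t)/\mu(r)$ for $r\le t$. Hence $V_{s,\max(t,s+1)}(\theta)\le C\mu(t)^2/\mu(s)^2$, and Chernoff's bound gives
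\begin{equation}\label{conc}
\P_{s,z}\Big(|\ell(Z(t)-\E Z(t))|\ge x\,\#z\,\frac{\mu(t)}{\mu(s)}\Big)\le2e^{-c\,\#z\min(x,x^2)} .
\end{equation}

Let $\mathcal D\subset E^*$ be a centred fundamental parallelepiped of the dual lattice
\[
\Lambda^*=\{b:\sc b{\zeta_k}\in2\pi\Z\text{ for all }k\}.
\]

\begin{Lem}\label{fourier}
There is $\gamma>0$ such that, if $T\ge s+1$ and $\theta(T)\in\mathcal D$, then
\[
\big|\E_{s,z}e^{\ii H_T^\theta}\big|\le\big(1+V_{s,T}(\theta)\big)^{-\gamma\#z}.
\]
\end{Lem}

\begin{proof}
It is enough to bound $\phi(s)$, where $\phi(t)=\max_i|\E_{t,i}e^{\ii\sc{\theta(T)}{Z(T)}}|$. If $V_{s,T}\le c_0$, Lemma~\ref{laplace} gives the bound, provided $c_0$ is small enough. Otherwise, we claim that there is $t\in[s,T-1]$ with
\[
\phi(t)\le1-c\qquad\text{and}\qquad V_{t,T}\le C .
\]
If $V_{t,T}=c_0$ for some $t\in[s,T-1]$, this is again Lemma~\ref{laplace}. If not, then $V_{T-1,T}>c_0$ by continuity, so $\|\theta(T)\|\ge c$. Some $\sc{\theta(T)}{\zeta_k}$ is then at distance at least $c$ from $2\pi\Z$. Starting from any ball, consider a shortest sequence of moves that produces colour $i(k)$, followed or not by move $k$. Both histories have probability at least $c$ on $[T-1,T]$, and their endpoints differ by $\zeta_k$. So $\phi(T-1)\le1-c$. As $\mathcal D$ is bounded, $t=T-1$ proves the claim.

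By branching, $\phi(t')\le\max_i\E_{t',i}\phi(r)^{\#Z(r)}$ for $t'\le r$. Thus $\phi$ is nondecreasing, and $\phi(r-1)\le\phi(r)(1-c+c\phi(r))$. Hence $\phi(s)\le e^{-c(1+t-s)}$. On the other hand, \eqref{means} and $\|\dot\theta\|\le C\|\theta\|$ give $1+V_{s,T}\le e^{C(1+t-s)}$. The result follows.
\end{proof}

\subsection{Local estimates}

Let $\delta_{s,T}$ be the volume of $\{\theta(T):V_{s,T}(\theta)\le1\}$ in $E^*$.

\begin{Lem}\label{local}
There is $m_0$ such that the following holds when $\#z\ge m_0$.
\begin{enumerate}[(i)]
\item For $T\ge s+1$ and every $x$,
\[
\P_{s,z}(Z(T)=x)\le C\delta_{s,T}(\#z)^{-\dim E/2}.
\]
The reverse inequality holds, with another constant, if $x=\E Z(T)\in z+\Lambda$.
\item Under $\P_{s,z}$, the variable $\W$ has a continuous density $p_{s,z}$ on $\cL^*$. Given $C_1$, if $\#z$ exceeds a constant depending on $C_1$, then $p_{s,z}(w)>0$ whenever
\[
|w(\theta)-\E\W(\theta)|^2\le C_1V_{s,\infty}(\theta)\quad\text{for all }\theta\in\cL .
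\]
\end{enumerate}
\end{Lem}

\begin{proof}
Write the inversion formula over $\mathcal D$, using coordinates $b$ of $\theta$ that are orthonormal for $\#z\,V_{s,T}$. The Jacobian is a constant multiple of $\delta_{s,T}(\#z)^{-\dim E/2}$. By Lemma~\ref{fourier}, the integrand is at most
\[
(1+\|b\|_2^2/\#z)^{-\gamma\#z}\le(1+\|b\|_2^2/m_0)^{-\gamma m_0},
\]
which is integrable for $m_0$ large. This gives the upper bound.

As $\#z\to\infty$, the domain of integration exhausts the space, by \eqref{variance}. By Lemma~\ref{laplace}, on bounded sets the characteristic function is within $O((\#z)^{-1/2})$ of a centred Gaussian one, whose covariance is bounded above and below. This gives the lower bound.

For $\theta\in\cL$ we have $\|\theta(T)\|\to0$, so Lemmas~\ref{laplace} and~\ref{fourier} pass to the limit $T=\infty$. The same inversion, now on $\cL$, proves (ii).
\end{proof}

We now fix the rates and let $T\to\infty$. Choose any complement $\cG$ of $\cL$ in $\Theta$, and let $g$ be its dimension. For $x\in E$, let $X_T(x)\in\cL^*$ be the form $\theta\mapsto\sc{\theta(T)}x$. Let $Y_T(x)\in\R^g$ list the numbers $\sc{\theta(T)}x$ as $\theta$ runs through a $\Sigma_{0,T}$-orthonormal basis of $\cG$. Let $\Delta_T$ be the number of points per unit volume of the lattice $(X_T,Y_T)(\Lambda)$. Finally, put
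\[
q_z(w,\eta)=p_{0,z}(w)\,w(u)^{-g/2}\,\varphi\big(\eta/\sqrt{w(u)}\big)\quad\text{if }w(u)>0,
\]
and $q_z(w,\eta)=0$ otherwise.

\begin{Prop}\label{lltCT}
For $T\geq1$, the product $\Delta_T\delta_{0,T}$ is bounded above and below, with bounds that may depend on the rates. If $\#z\ge m_0$, then $q_z$ is continuous and vanishes at infinity, and
\[
\sup_{x\in\Lambda}\big|\Delta_T\,\P_{0,z}(Z(T)=z+x)-q_z(X_Tx,Y_Tx)\big|\ \longrightarrow\ 0 .
\]
\end{Prop}

\begin{proof}
Let $\theta_T\in\cG$ satisfy $\Sigma_{0,T}(\theta_T)=b^2$, with $b$ fixed. This family is bounded by \eqref{variance}, and its limit points belong to $\cL\cap\cG$. Therefore $\theta_T\to0$ in $\Theta$.

For $\theta\in\cL$, split the scalar product $\Sigma_{0,T}(\theta,\theta_T)$ at a large fixed time. The first part tends to $0$, and the second is small by the Cauchy--Schwarz inequality. So $\cL$ and $\cG$ are asymptotically orthogonal, and for $T\ge1$,
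\begin{equation}\label{orth}
\Sigma_{0,T}(\theta+\theta')\asymp\Sigma_{0,\infty}(\theta)+\Sigma_{0,T}(\theta'),\qquad\theta\in\cL,\ \theta'\in\cG .
\end{equation}
This proves the first assertion.

Next we show that
\begin{equation}\label{cf}
\E\exp\big(\ii\sc{\theta(T)+\theta_T(T)}{Z(T)-z}\big)\ \longrightarrow\ \E\exp\big(\ii\W(\theta)-b^2\xi/2\big).
\end{equation}
Fix a large $s$. For $T\geq s$, the term $\sc{\theta(T)}{Z(T)-z}$ is uniformly close in $L^2$ to its value at time $s$. By \eqref{variance}, \eqref{drift} and $\theta_T\to0$, the term $\sc{\theta_T(T)}{Z(T)-z}$ differs from $H_T^{\theta_T}-H_s^{\theta_T}$ by $o(1)$ in $L^2$. Since $V_{s,T}(\theta_T)\le b^2/\mu(s)$, Lemma~\ref{laplace} shows that, given $Z(s)$, this increment has characteristic function
\[
\exp\Big(-\tfrac12\sigma_T^2+O\big(\#Z(s)\mu(s)^{-3/2}\big)\Big),
\]
where $\sigma_T^2$ is its conditional variance. The mass of the integral $\Sigma_{0,T}(\theta_T)$ escapes to infinity, so \eqref{doeblin} yields $\sigma_T^2\to b^2\sc{u(s)}{Z(s)}$. Letting $s\to\infty$ proves \eqref{cf}.

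By Lemma~\ref{fourier} and \eqref{orth}, these characteristic functions, restricted to $\mathcal D$, are dominated by one integrable function. Their domains exhaust the space. They therefore converge in $L^1$, and their inverse transforms converge uniformly. The limit is continuous and vanishes at infinity. It is the density of $(\W,\sqrt\xi\,\mathcal N)$, where $\mathcal N$ is an independent standard Gaussian vector, so it equals $q_z$.
\end{proof}

\section{Back to discrete time: proof of Theorem~\ref{th:llt}}\label{sec:llt}

Take constant rates $r_k$, so that $(Z_n)$ is the jump chain of $Z(t)$ and $\bar Z(t)=e^tv$. Then $\cL$ consists of the dual solutions that vanish on $E_G$. We take for $\cG$ those that vanish on $\R v\oplus E_L$; on this space, $\Sigma_{0,t}(\theta)=\sc{\theta(t)}{B_t\theta(t)}$. With these identifications,
\[
X_t(x)=(e^{-t}x_P,\,e^{-tA}x_L),\qquad Y_t(x)=B_t^{-1/2}x_G,\qquad \W=(\xi,W^{CT}).
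\]
Moreover, $\Delta_t$ is proportional to $e^{(1+\tau)t}(\det B_t)^{1/2}$. Replacing the coordinate $x_P$ by $x_D$ preserves volume, and $x_D$ maps $\Lambda$ onto $\Z$. Hence $\Delta_{\log n}=n/\omega_n$.

Let $\rho(z)=\sum_kr_kz_{i(k)}$ be the total rate, and note that $\rho(v)=v_D=1$. Almost surely, $e^{-t}Z_j(t)\to\xi v_j$ for $j\le d$, with $\xi>0$ (\cite{AK}, \cite[Theorem~3.1]{Jan}). Hence $e^{-t}Z_D(t)\to\xi$, and $W=\xi^{-A}W^{CT}$.

\medskip\noindent
Step 1: {\it $e^{-t}B_t$ is nondecreasing, and $B_t^{-1/2}B_{t+s}B_t^{-1/2}\to e^sI$ for each $s$.}

We have
\[
e^{-t}\sc b{B_tb}=\int_0^t\big\|B^{1/2}e^{r(A^\top-1/2)}b\big\|_2^2\,dr .
\]
The integrand has a bounded logarithmic derivative. So it suffices to show that its value at $r=t$ is negligible compared with the integral, uniformly in $b\neq0$. If this failed, normalizing at $r=t$ and extracting a limit would give $b\ne0$ such that $e^{-r(A^\top-1/2)}b$ is square integrable on $[0,\infty)$. This is impossible, because $\Re\lambda\le1/2$ on $E_G$.

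In particular, $e^s\le\Delta_{t+s}/\Delta_t\le e^{C(1+s)}$ for $t\ge1$ and $s\ge0$.

\medskip\noindent
Step 2: {\it the theorem holds when $Z_0=z$ and $\#z\ge2m_0$.}

Constants may now depend on $z$. A configuration is visited at most once, so for $x_D=n$,
\begin{equation}\label{green}
\omega_n^{-1}\bP(Z_n=z+x)=\frac{\rho(z+x)}n\int_{-\log n}^\infty\Delta_{\log n}\,\P_{0,z}\big(Z(\log n+s)=z+x\big)\,ds .
\end{equation}
For reachable $z+x$, the prefactor is bounded.

Split the initial balls into two groups of at least $m_0$ balls. If $Z(t)=z+x$, then one group has made at least $n/2$ moves, and the other has an increment prescribed by the first. By \eqref{conc} and Lemma~\ref{local},
\[
\P_{0,z}(Z(t)=z+x)\le C\Delta_t^{-1}\exp(-cne^{-t})\qquad(t\geq1).
\]
For $t\le1$ the probability is at most $Ce^{-cn}$. By Step 1, the integrand in \eqref{green} is thus bounded by $Ce^{-s}$ for $s\ge0$, and by $C\exp(C|s|-ce^{|s|})$ for $s\le0$.

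Take $x_n\in\Lambda$ with last coordinate $n$. If $J_nx_n\to\infty$, the integrand tends to $0$ by Proposition~\ref{lltCT}. If $J_nx_n\to(w,\eta)$, then $x_n/n\to v$ and the prefactor tends to $1$. By Proposition~\ref{lltCT} and Step 1, the integrand then tends to
\[
e^{-s(1+\tau+g/2)}\,q_z\big(e^{-s},e^{-sA}w,e^{-s/2}\eta\big)=e^{-s(1+\tau)}\,p_{0,z}\big(e^{-s},e^{-sA}w\big)\,\varphi(\eta).
\]
So \eqref{green} tends to $f(w)\varphi(\eta)$, where
\begin{equation}\label{fformula}
f(w)=\int_0^\infty r^\tau p_{0,z}(r,r^Aw)\,dr .
\end{equation}
This is the density of $\xi^{-A}W^{CT}$. The domination passes to the limit, so $f$ is continuous and vanishes at infinity. Every sequence $(x_n)$ has a subsequence of one of the two kinds, so the convergence is uniform.

\medskip\noindent
Step 3: {\it general initial configuration.}

Let $\sigma$ be the first step at which there are at least $2m_0$ balls. It has exponential tails, and the ball coordinates of $Z_\sigma$ take finitely many values. Apply the Markov property at time $\sigma$. The event $\sigma>n/2$ contributes $o(\omega_n)$. The conditional probabilities for $\sigma\le n/2$ are $O(\omega_n)$, uniformly, by Steps 1 and 2. For a fixed value of $(\sigma,Z_\sigma)$, Step 2 applies, because a fixed shift of $n$ and $x$ has a vanishing effect on $J_nx$ and leaves $W$ unchanged. Dominated convergence completes the proof. \qed

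\section{The interior of the boundary}\label{sec:interior}

We return to the balanced urn $(R,a,\alpha)$. It fits Section~\ref{sec:general}, with one move per colour and $Z=(U(N),N,|N|)$. The coordinate $N$ identifies $E$ with $\R^d$ and $\Lambda$ with $\Z^d$. A solution of \eqref{LV} is \emph{$\kappa$-bounded} on an interval if $1/\kappa\le y_i\le\kappa$ there. Section~\ref{sec:branching} then applies to the rates $a_iy_i(t)$, with the starting time as origin.

\subsection{Tilting along the Lotka--Volterra flow}

The density of $\P^y$ with respect to $\P^{\one}$ on $[s,T]$ is the product of the values of $y$ at the drawings, times $\exp(-\int_s^T\sum_ia_iU_i(y_i-1))$. We have
\[
\sum_ia_i(NR)_i(y_i-1)=\sc N{Qy-\one}=-\sc N{\tfrac d{dt}\log y}.
\]
Integrating by parts, the density is therefore
\begin{equation}\label{LR}
y(T)^{N(T)}\,y(s)^{-N(s)}\exp\Big(-\int_s^T\sum_ia_i\alpha_i(y_i-1)\,dt\Big).
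\end{equation}
It depends only on the endpoints. So the \emph{bridge} from $(s,N)$ to $(T,M)$ is the same under all the laws $\P^y$.

Under $\P^{\one}$ the total rate is $\nu(N(t))$. The drawing times thus form a Yule process, independent of the colours. Hence, in the bridge, the colours follow the urn conditioned to go from $N$ to $M$. Independently of them, the times are $|M|-|N|$ i.i.d.\ points with density proportional to $e^t$. Moreover, $\P^\one_{s,N}(N(T)=M)$ is $P(N\to M)$ times the negative binomial probability
\begin{equation}\label{NB}
\frac{\Gamma(\nu(M))\,e^{-\nu(N)(T-s)}}{\Gamma(\nu(N))\,(|M|-|N|)!}\,(1-e^{s-T})^{|M|-|N|}
\ \sim\ e^{-T}\,\frac{e^{s\nu(N)}e^{-e^s}}{\Gamma(\nu(N))},
\end{equation}
where the equivalent holds as $T\to\infty$ with $e^{-T}|M|\to1$.

The dual equation is \eqref{var}. If $\psi$ solves \eqref{psi}, then $\tilde y_i=y_ie^{\sc\psi{\zeta_i}}$ solves \eqref{LV}. By \eqref{LR}, $\P^{\tilde y}$ is $\P^y$ tilted by $e^{\sc{\theta(T)}{N(T)}}$.

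Let $\rho(t)=\sum_ia_iy_i(t)U_i(t)$ be the total rate. By \eqref{LV}, the vector $(e^{-t}a_iy_i)_i$, placed on the ball coordinates, is a dual solution, and its class is $\theta^*$. So $e^{-t}\rho(t)$ is a martingale. It follows that $\mu(t)/\mu(s)\asymp e^{t-s}$ and that $\cL=\cL_y$. By \eqref{doeblin}, $\theta^*$ is a positive multiple of $u$.

For persistent $y$ and at least $m_0$ initial balls, we have $\xi>0$ by Lemma~\ref{local}, and almost surely
\begin{equation}\label{as}
U_i(t)\sim\xi\bar Z_i(t),\qquad N_i(t)\sim\int_s^ta_iy_iU_i,\qquad e^{-t}|N(t)|\to\W(\theta^*).
\end{equation}
Indeed, conditioning at time $t/2$ and using \eqref{doeblin} and \eqref{conc} gives
\[
\E\big|U_i(t)/\bar Z_i(t)-\sc{u(t/2)}{Z(t/2)}\big|^2=O(e^{-ct}).
\]
The first statement follows from the Borel--Cantelli lemma along arithmetic progressions, since $U_i$ is monotone and $\log\bar Z_i$ is Lipschitz. The other two are the law of large numbers for counting processes.

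\subsection{Limits of the Martin kernel}

Let $y$ be persistent and $w\in\mathcal A_y$. Call a sequence of times and states $(T_j,M_j)$ \emph{adapted} to $(y,w)$ if:
\begin{itemize}
\item $T_j\to\infty$ and $e^{-T_j}|M_j|\to1$;
\item $\sc{\theta(T_j)}{M_j}\to w(\theta)$ for all $\theta\in\cL_y$;
\item $\sup_{\theta\in\Theta\setminus\{0\}}\sc{\theta(T_j)}{M_j}^2/\Sigma_{s,T_j}(\theta)$ stays bounded.
\end{itemize}
This notion does not depend on $s$.

\begin{Lem}\label{kernel}
Adapted sequences exist. Along each of them, $K(\cdot,M_j)$ converges to the same positive harmonic function $h_{y,w}$, which satisfies \eqref{hformula}. Moreover, $\P^y_{s,N}(N(T_j)=M_j)\asymp\delta_{s,T_j}$ for each fixed state $N$ with at least $m_0$ balls.
\end{Lem}

\begin{proof}
Let $\bar N$ be a real solution of the mean equation $\frac d{dt}\bar N_i=a_iy_iU_i(\bar N)$. Then
\[
\sc{\theta(t)}{\bar N(t)}=\sc{\theta(s)}{\bar N(s)}+\int_s^t\sum_ia_i\alpha_iy_i\theta_i .
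\]
The map $\theta\mapsto\theta(s)$ is injective. So we can choose $\bar N(s)$ such that this tends to $w(\theta)$ for every $\theta\in\cL_y$. Since $w(\theta^*)=1$, we get $\sum_ia_iy_iU_i(\bar N)=e^t$, and hence $\sum_i\bar N_i\sim e^t$. By \eqref{doeblin}, $U_i(\bar N(t))\asymp e^t$ for large $t$, and so $\bar N_i(t)\asymp e^t$.

Let $M(t)$ be the coordinatewise integer part of $\bar N(t)$. By irreducibility, it can be reached from any given state once $t$ is large. By \eqref{variance}, $(j,M(j))$ is adapted.

Under $\P^y_{t,M(t)}$, the mean of $\W(\theta)$ differs from $w(\theta)$ by $\sc{\theta(t)}{M(t)-\bar N(t)}$. This is at most $CV_{t,\infty}(\theta)^{1/2}$ in absolute value. Lemma~\ref{local} gives $p^y_{t,M(t)}(w)>0$ for large $t$. By the Markov property and continuity of the densities,
\[
p^y_{s,N}(w)\ge\P^y_{s,N}\big(N(t)=M(t)\big)\,p^y_{t,M(t)}(w)>0 .
\]

Along any adapted sequence, Proposition~\ref{lltCT} gives
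\[
\Delta_{T_j}\P^y_{s,N}(N(T_j)=M_j)\sim G_j\,p^y_{s,N}(w).
\]
Here the Gaussian factor $G_j$ is bounded above and below. It does not depend on $N$, because $Y_T(N)\to0$. Together with \eqref{LR} and \eqref{NB}, this yields
\[
P(N\to M_j)\sim c_j\,\Gamma(\nu(N))\,e^{-s|N|}\,y(s)^N\,p^y_{s,N}(w),
\]
where $c_j$ does not depend on $N$. For states with fewer than $m_0$ balls, $P(N\to M_j)$ is a fixed finite combination of these quantities, with positive coefficients. The kernel therefore converges as claimed.
\end{proof}

\subsection{The two halves of a bridge}

Let $N$ be a state with at least $3m_0$ balls. Divide them into two groups of nearly equal size. Given a path started at $(s,N)$, attribute each drawing to a uniformly chosen ball of the colour drawn, and put the new balls in the group of that ball. This gives
\[
N(t)=N+N'(t)+N''(t).
\]
We call $N'$ and $N''$ the \emph{halves} of the path. Under $\P^y$ they are independent branching processes. Suppose that
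\begin{equation}\label{regular}
\sup_x\P^y(N'(T)=x)+\sup_x\P^y(N''(T)=x)\le C_2\,\P^y_{s,N}(N(T)=M).
\end{equation}
For an event $F$ that depends on $N'$ on $[s,T]$, independence gives
\[
\P^y(F,\,N(T)=M)\le\P^y(F)\sup_x\P^y(N''(T)=x).
\]
The same holds with the halves exchanged. Thus \emph{under the bridge to $(T,M)$, the law of each half is at most $C_2$ times its law under $\P^y$}.

By Lemma~\ref{local}, Inequality \eqref{regular} holds with $C_2=C_2(\kappa)$ when $y$ is $\kappa$-bounded, $T\ge s+1$ and $M$ is the mean of $N(T)$. By Lemma~\ref{kernel}, it also holds along an adapted sequence, with a constant independent of $j$.

For a harmonic $h$ with $h(N)>0$, define $\hat\P^h_{s,N}$ as follows. The colours follow $\bP^h$ started from $N$. They are drawn at the points of an independent Poisson process with intensity $e^t$ on $[s,\infty)$.

\begin{Lem}\label{halves}
\begin{enumerate}[(i)]
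\item Suppose that $K(\cdot,M_j)\to h$, that $h(N)>0$, and that $T_j\to\infty$ with $e^{-T_j}|M_j|\to1$. Let $y^j$ be solutions that are $\kappa$-bounded on $[s,T_j]$ and converge locally uniformly to $y$. Assume that $(y^j,T_j,M_j)$ satisfies \eqref{regular} with a constant independent of $j$. Then the bridges converge to $\hat\P^h_{s,N}$ in total variation on bounded intervals. Under this limit, each half is absolutely continuous with respect to its law under $\P^y$.
\item Suppose that $y$ is persistent and that this absolute continuity holds. Then, $\hat\P^h_{s,N}$-almost surely, $\W$ exists and belongs to $\mathcal A_y$, the kernels $K(\cdot,N_n)$ converge to $h_{y,\W}$, and $N_{n,i}\sim\bar N_i(\log n)\asymp n$, with $\bar N$ as in Theorem~\ref{th:interior}.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The law of any fixed number of colours converges, since $K(\cdot,M_j)\to h$. The independent drawing times converge to the Poisson process. On bounded intervals, $\P^{y^j}\to\P^y$ in total variation. So the domination of each half by $C_2\P^{y^j}$ passes to the limit on each bounded interval, and then to the whole $\sigma$-field.

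(ii) Each half inherits the existence of $\W$ and the properties \eqref{as}. The Poisson clock gives $e^{-t}|N(t)|\to1$. Hence $\W(\theta^*)=1$, and by \eqref{doeblin}, $N_i(t)\sim\bar N_i(t)\asymp e^t$. The $n$-th drawing occurs at time $\log n+o(1)$, which gives the last assertion.

Under $\P^y$, the variable $\sup_\theta\sc{\theta(T)}{N'(T)}^2/\Sigma_{s,T}(\theta)$ has bounded mean, by \eqref{variance} and \eqref{drift}. The same is true for $N''$. By absolute continuity, these variables are tight under $\hat\P^h_{s,N}$, so their sum has an almost surely finite lower limit. Almost surely, then, some subsequence of $(T,N(T))$ is adapted to $(y,\W)$. The kernels $K(\cdot,N_n)$ converge almost surely (Section~\ref{app:martin}), and Lemma~\ref{kernel} identifies their limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:interior} (i), (iii) and (iv)]
Let $h=h_{y,w}$. For any large state $N$, apply Lemma~\ref{halves}(i) with $y^j=y$ and an adapted sequence. Let $\theta\in\cL_y$. Because the halves are dominated, the difference
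\[
\sc{\theta(T_j)}{N(T_j)}-\sc{\theta(t)}{N(t)}
\]
is small in $L^2$ under the bridges when $t$ is large, uniformly in $j$ with $T_j\geq t$. Its first term is deterministic and tends to $w(\theta)$. Hence $\W=w$ almost surely under $\hat\P^h_{s,N}$.

By Lemma~\ref{halves}(ii), $K(\cdot,N_n)\to h$ almost surely under $\bP^h$. So $h$ is extreme, and the same lemma shows that it is interior. This proves (i) and the first assertion of (iv). It also shows that $h$ and $y$ determine $w$.

Let $y$ and $y'$ be persistent. Under both $\P^y$ and $\P^{y'}$, a half has of order $e^t$ balls of each colour, almost surely. By Section~\ref{app:hellinger}, its two laws are equivalent if $y$ and $y'$ are equivalent, and singular otherwise. In the first case, Lemma~\ref{halves}(ii) applies to $h_{y,w}$ and $y'$, and gives $h_{y,w}=h_{y',w'}$ for some $w'$. In the second case, no law of a half is absolutely continuous with respect to both, so the two families are disjoint. This proves (iii).

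Finally, $q=e^{-t}\bar N$ satisfies $\dot q_i=y_i(qQ)_i-q_i+O(e^{-t})$. Suppose that $y\to\one$. Every limit of time shifts of $q$ solves $\dot q=q(Q-I)$ in the simplex for all $t\in\R$, and so equals $\pi$. Conversely, suppose that $q\to\pi$. Since $\dot q$ is uniformly continuous, it tends to $0$, and so $y\to\one$.
\end{proof}

\subsection{There are no other interior points}

It remains to extract a persistent solution from an arbitrary interior boundary point. We show in three lemmas that the tilt which joins two states of a typical path stays bounded.

Fix $\eps\in(0,1)$ and put $L=4/\eps$. Call a state $N$ \emph{good} if $N_i\ge\eps\nu(N)$ for all $i$. By irreducibility, it then also satisfies $U_i(N)\ge\eps\nu(N)$.

For a pair of states $(N,M)$, put $s=\log\nu(N)$ and $T=\log\nu(M)$. Call the pair \emph{$\kappa$-tame} if there is a solution $y$, $\kappa$-bounded on $[s,T]$, such that $N(T)$ has mean $M$ under $\P^y_{s,N}$. In the three lemmas, $\nu=\nu(N)$ is at least a constant that may depend on $\eps$ and $\kappa$, and $\nu(M)\ge L\nu$.

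\begin{Lem}\label{base}
There is $\kappa_1=\kappa_1(\eps)$ such that, if $N$ and $M$ are good and $\nu(M)\le2L\nu$, then $(N,M)$ is $\kappa_1$-tame.
\end{Lem}

\begin{proof}
Constants depend only on $\eps$ and the urn. For $b\in\R^d$, put
\[
\Psi(b)=\log\E^\one_{s,N}e^{\sc b{N(T)-N}}=\sum_iU_i(N)\psi_i(s),
\]
where $\psi_i(t)$ is the same quantity for one ball of colour $i$ at time $t$. Considering the event that this ball is not drawn gives
\begin{equation}\label{psibounds}
-a_i(T-t)\le\psi_i(t)\le\psi_i(s)+a_i(t-s).
\end{equation}
Thus $\Psi(b)$ is finite if and only if the backward equation
\[
\dot\psi_i=a_i(1-y_i),\qquad y=\exp(b+R\psi),\qquad\psi(T)=0,
\]
has a solution on $[s,T]$. This is an open condition on $b$. When it holds, $y$ solves \eqref{LV}, and $\P^y$ is the tilted law.

Along any path with at most $3L\nu$ drawings, each colour is drawn at rate at least $c\nu$, and the total rate is at most $C\nu$. So, for $x\in\N^d$ with $|x|\le3L\nu$,
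\[
\P^\one_{s,N}(N(T)=N+x)\ge e^{-C\nu}\prod_i\frac{(c\nu)^{x_i}}{x_i!}\ge e^{-C'\nu}.
\]
Since $M_i-N_i\ge3\nu$, we may take $x=M-N\pm\lfloor\nu\rfloor e_i$. This gives
\[
\sc b{M-N}-\Psi(b)\le C\nu-\lfloor\nu\rfloor\max_i|b_i| .
\]
The left-hand side is upper semicontinuous and vanishes at $0$. It therefore has a maximizer $b$ with $|b|\le C$, lying in the open set where $\Psi$ is finite. Its gradient vanishes there, so the tilted mean is $M$.

Finally, $\Psi(b)\le\sc b{M-N}\le C\nu$ and $U_i(N)\ge\eps\nu$. By \eqref{psibounds}, $\psi$ is bounded on $[s,T]$, and so is $\log y$.
\end{proof}

\begin{Lem}\label{step}
If $(N,M)$ is $\kappa$-tame and $N-e_k$ is a state, then $(N-e_k,M)$ is $2\kappa$-tame.
\end{Lem}

\begin{proof}
Extend $y$ backwards to $s'=\log(\nu-1)=s-O(1/\nu)$. It remains $\frac32\kappa$-bounded. Under $\P^y_{s',N-e_k}$, the mean of $N(s)$ is $N+O(1)$. Put $V=V_{s',T}(\theta)$. By duality and \eqref{variance},
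\[
\sc{\theta(T)}{M-\E N(T)}=\sc{\theta(s)}{N-\E N(s)}\le C\sqrt V .
\]
By Lemma~\ref{laplace}, on $\{V\le c_0\}$,
\[
\sc{\theta(T)}{M-\E N(T)}-\log\E e^{H^\theta_T}\le C\sqrt V-c\nu V .
\]
The left-hand side vanishes at $\theta=0$. It therefore attains its maximum at an interior point, where $\sqrt V=O(1/\nu)$. The corresponding tilt has mean $M$. By Lemma~\ref{laplace}, it is $\P^{\tilde y}$ with $\tilde y_i=y_ie^{O(1/\nu)}$.
\end{proof}

\begin{Lem}\label{improve}
There is $\kappa_0=\kappa_0(\eps)\ge\kappa_1$ with the following property. Suppose that $(N,M)$ is $\kappa$-tame but not $\kappa_0$-tame. Then the urn conditioned to go from $N$ to $M$ visits only good states with probability at most $Ce^{-c\nu}$, where $c$ and $C$ depend on $\eps$ and $\kappa$.
\end{Lem}

\begin{proof}
Let $y$ be the given solution and $\bar N$ the mean path. The derivative of $\nu(\bar N(t))$ is the mean total rate, which is a multiple of $e^t$. Also, $\nu(\bar N(t))=e^t$ at both endpoints. Therefore, on $[s,T]$,
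\[
\nu(\bar N(t))=\sum_ia_iy_i(t)U_i(\bar N(t))=e^t .
\]

Suppose first that $\bar N_i(t)\ge\eps e^t/2$ for all $i$ and $t$. Then $y_i\le2/(\eps a_i)$. By \eqref{LV}, $\log y$ is Lipschitz with a constant depending only on $\eps$. On any interval $[t,t+\log L]\subset[s,T]$, the function $\bar N_i$ increases by at least $2e^t-e^t$, and by at most $Le^t\max y_i$. So $y_i\ge1/L$ somewhere in each such interval. Hence $y$ is $\kappa_0$-bounded for some $\kappa_0(\eps)$, which we may take larger than $\kappa_1$. This contradicts the assumption.

Consequently, $\bar N_i(t)<\eps e^t/2$ for some $i$ and $t$. Consider the continuous-time bridge, and put $\ell(x)=x_i-\eps\sum_jx_j$. If the bridge visits only good states, then
\[
\ell\big(N(t)-\bar N(t)\big)\ge\eps e^t/2 .
\]
One of the halves then deviates from its $\P^y$-mean by at least $\eps e^t/4$. Under $\P^y$, this has probability at most $Ce^{-c\nu}$, by \eqref{conc}. The same bound holds under the bridge, because \eqref{regular} holds with $C_2=C_2(\kappa)$.
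\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:interior}]
Let $h$ be an interior boundary point. Choose $\eps$ so that, for all large $m$, the event
\[
G_m=\{N_l\text{ is good for all }l\ge m\}
\]
has $\bP^h$-probability at least $3/4$. Fix a large $m$, and let $n$ be much larger. Let $l_n$ be the last $l$ such that $\nu(N_n)\ge L\nu(N_l)$; it is deterministic.

For $m\le l\le l_n$, let $F_l$ be the event that $N_l,\dots,N_n$ are good and that $(N_l,N_n)$ is $2\kappa_0$-tame but not $\kappa_0$-tame. Given $(N_l,N_n)$, the intermediate path is a bridge of the urn. So Lemma~\ref{improve} gives $\bP^h(F_l)\le Ce^{-cl}$. For $m$ large, these probabilities sum to at most $1/4$, whatever $n$.

Now work on $G_m\setminus\bigcup_lF_l$. By Lemma~\ref{base}, $(N_{l_n},N_n)$ is $\kappa_0$-tame. If $l>m$ and $(N_l,N_n)$ is $\kappa_0$-tame, then $(N_{l-1},N_n)$ is $2\kappa_0$-tame by Lemma~\ref{step}. Since $F_{l-1}$ does not occur, this pair is in fact $\kappa_0$-tame. By downward induction,
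\[
\bP^h\big((N_m,N_n)\text{ is }\kappa_0\text{-tame}\big)\ge1/2\qquad\text{for all large }n .
\]

With positive probability, this event occurs for infinitely many $n$. Since $h$ is extreme, $K(\cdot,N_n)\to h$ almost surely. We thus obtain a state $N$ with $h(N)>0$, and states $M_j$ with $|M_j|\to\infty$, such that each $(N,M_j)$ is $\kappa_0$-tame and $K(\cdot,M_j)\to h$.

Along a subsequence, the corresponding solutions $y^j$ converge locally uniformly to a persistent solution $y$. They satisfy \eqref{regular} with the constant $C_2(\kappa_0)$. By Lemma~\ref{halves}, $K(\cdot,N_n)\to h_{y,\W}$ almost surely under $\bP^h$ started from $N$. Hence $h=h_{y,w}$ for some $w\in\mathcal A_y$.
\end{proof}

\section{Hyperbolic equilibria and faces}\label{sec:faces}

\subsection{Proof of Corollary~\ref{cor:hyp}}

By Theorem~\ref{th:interior}, we must classify the solutions that tend to $\one$. We use the notation and facts of Section~\ref{app:ode}.

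Let $\beta_1<\dots<\beta_r$ be the real parts of the eigenvalues that lie in $(0,1/2]$. Given $b=(b_1,\dots,b_r)\in\prod_jG_{\beta_j}$, start from the solution $\one$. For $j=1,\dots,r$ in turn, pass to a solution that differs from the preceding one by $e^{-tQ}b_j$ at leading order; make no change if $b_j=0$. Fix these choices once and for all, and call the result $y^b$.

Let $y\to\one$. Reading off the leading term of the difference at each stage gives a vector $b$ such that $y-y^b=O(e^{-(1/2+\eta)t})$ for some $\eta>0$. So $y$ is equivalent to $y^b$. If $b\ne b'$ and $j$ is the first index where they differ, then $|y^b-y^{b'}|\ge ce^{-\beta_jt}$ for large $t$. These two solutions are therefore not equivalent. The classes are thus parametrized by $\prod_jG_{\beta_j}$, which has dimension $d_0-d_{1/2}$.

The same facts, applied to \eqref{var}, give $\dim\cL_y=d_{1/2}$. So $\mathcal A_y$ is an affine space of dimension $d_{1/2}-1$.

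For $y=\one$, the space $\mathcal A_y$ is the set of values $(\xi,W^{CT})=(1,w)$, with $w\in E_L$. Let $f_N$ be the density of $W$ for the urn started from $N$. It is positive, by \eqref{fformula} and Lemma~\ref{kernel}. Theorem~\ref{th:llt}, applied along an adapted sequence, gives $h_{\one,w}(N)=f_N(w)/f_0(w)$. This is the urn conditioned on $W=w$. \qed

\subsection{Proof of Theorem~\ref{th:faces}}

The main point is that, under \eqref{DD}, a rare colour prefers to be drawn late.

\begin{Lem}\label{late}
Under the assumptions of Theorem~\ref{th:faces}, if $|M|=n$ and $M_j\le m\le n/2$, with $m\geq1$, then
\[
\mathbf E\big[N_{m,j}\mid N_n=M\big]\le C(m/n)^{2-\beta}M_j .
\]
\end{Lem}

\begin{proof}
We may assume $M_j\ge1$. Given its counts, a history $c_1,c_2,\dots$ with compositions $U^0,U^1,\dots$ has probability proportional to its weight $\prod_rU^{r-1}_{c_r}$.

Fix a history with counts $M-e_j$. Inserting colour $j$ after $s$ drawings multiplies its weight by
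\[
g(s)=U^s_j\prod_{r>s}\Big(1+\frac{R_{jc_r}}{U^{r-1}_{c_r}}\Big).
\]
Every history with counts $M$ and a marked drawing of colour $j$ arises exactly once in this way. It is therefore enough to prove, for each fixed history, that
\begin{equation}\label{insert}
\sum_{s<m}g(s)\le C(m/n)^{2-\beta}\sum_{s<n}g(s).
\end{equation}

Since $R$ and $\alpha$ are positive, $r+1\le U_i^r\le C(r+1)$. Let $s\le t$, and consider the factors with $s<r\le t$. For $0\le p\le1$ we have $\log(1+px)\le p\log(1+x)+x^2$. So the factors with $c_r=i\ne j$ have product at most $C(U_i^t/U_i^s)^{R_{ji}/R_{ii}}$. The factors with $c_r=j$ have product at most $U^t_j/U^s_j$, and also at most $\exp(R_{jj}M_j/(s+1))$. Hence
\[
\frac{g(s)}{g(t)}\le C\Big(\frac{t+1}{s+1}\Big)^{\beta}\min\Big\{1,\ \frac{s+1}{t+1}\,e^{R_{jj}M_j/(s+1)}\Big\}.
\]
Because $\beta<1$, the first bound gives $\sum_{s<m}g(s)\le Cm\,g(m)$. The second gives $g(m)\le C(m/n)^{1-\beta}g(t)$ for $n/2\le t<n$. Averaging over these $t$ proves \eqref{insert}.
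\end{proof}

Choose an integer $L\geq2$ with $CL^{\beta-1}\le1$, and put $x_n=\min(LN_{n,j}/n,1)$. By Lemma~\ref{late}, $\mathbf E[x_m\mid N_{Lm}]\le x_{Lm}$. Iterating gives $\mathbf E[x_m\mid N_n]\le x_n$ for $n=mL^k$.

Let $h$ be a boundary point. As $n\to\infty$, the left-hand side converges $\bP^h$-almost surely to the constant $\mathbf E^hx_m$. Suppose that $\liminf N_{n,j}/n=0$ with positive probability. As $N_{n,j}$ is monotone, the lower limit along $n=mL^k$ then vanishes too. So $\mathbf E^hx_m=0$ for all $m$, and colour $j$ is never drawn. There is thus a nonempty set $I$ such that, almost surely, the colours in $I$ have positive lower frequency and the others are never drawn.

Let $F$ be the matrix indexed by $I$ with entries $F_{ji}=R_{ji}/R_{ii}$ for $i\neq j$, and with zero diagonal. It is nonnegative, with row sums at most $\beta$. Activities $a$ balance $R_I$ if and only if $x=(R_{ii}a_i)_i$ solves $x+Fx=\one$. The unique solution is
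\[
x=\sum_{k\ge0}F^{2k}(\one-F\one)>0 .
\]
The weights of histories do not involve the activities. So the compatible laws that draw only colours in $I$ are exactly the laws compatible with this balanced sub-urn. They form a face of the convex set of compatible laws, so extremality is the same for the urn and for the sub-urn. This proves the decomposition.

It remains to check that Corollary~\ref{cor:hyp} describes the whole interior for the sub-urn; we do so by a comparison argument that is classical for competitive systems (see \cite{HS}). Let $Q$ now be the matrix of the sub-urn. It is similar to $\diag(Q_{ii})(I+F)$. By Gershgorin's theorem, all its eigenvalues have positive real part, so $d_0=\mathrm{card}(I)$.

If $y$ is persistent, then $x_i=Q_{ii}y_i$ satisfies $\dot x_i=x_i(1-x_i-(Fx)_i)$. Its coordinatewise upper and lower limits obey
\[
\overline x\le\one-F\underline x,\qquad\underline x\ge\one-F\overline x .
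\]
Thus $\overline x-\underline x\le F(\overline x-\underline x)$, and the two limits coincide. So $y$ converges to the only positive equilibrium, which is $\one$. \qed

\section{Appendix: three standard facts}

\subsection{The Martin kernel}\label{app:martin}

Let $N$ be a state with $|N|=m$. Under any compatible law $\bP^h$, for $n\ge m$, we have
\[
K(N,N_n)=\frac{\bP^h(N_m=N\mid N_n,N_{n+1},\dots)}{\bP(N_m=N)} .
\]
This is a bounded reversed martingale, so it converges almost surely. The law $\bP^h$ is extreme if and only if the limit equals $h(N)$ almost surely, for every $N$. Every compatible law is a unique mixture of extreme ones. Every pointwise limit of $K(\cdot,M_j)$ with $|M_j|\to\infty$ is harmonic. See Dynkin \cite{Dyn}, or \cite[Section~2]{GO}.

\subsection{Absolute continuity of point processes}\label{app:hellinger}

Let $P$ and $P'$ be locally equivalent laws of a nonexplosive multivariate point process, with intensities $\lambda_i$ and $\lambda_i'$. Put
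\[
H=\int^\infty\sum_i\big(\sqrt{\lambda_i}-\sqrt{\lambda_i'}\big)^2dt .
\]
If $H<\infty$ almost surely under $P'$, then $P'\ll P$. If $H=\infty$ almost surely under $P'$, the two laws are singular. See \cite[Chapter~IV]{JS}.

\subsection{Solutions near a hyperbolic equilibrium}\label{app:ode}

The Jacobian of \eqref{LV} at $\one$ is $-Q$. Suppose that no eigenvalue has real part $0$. For $\beta>0$, let $G_\beta\subset\R^d$ be the spectral subspace of $Q$ for the eigenvalues of real part $\beta$.

A solution $y$ that tends to $\one$ does so exponentially fast. If $y'$ is a different solution tending to $\one$, then there are $\beta,\eta>0$ and $b\in G_\beta\setminus\{0\}$ such that
\[
y'(t)-y(t)=e^{-tQ}b+O(e^{-(\beta+\eta)t}).
\]
Conversely, every such $b$ arises from some $y'$. Both statements remain true if $y'-y$ is replaced by a nonzero solution of \eqref{var} that tends to $0$. They are the classical asymptotic integration results for exponentially small perturbations of a constant linear system; see \cite[Chapter~13]{CL} and \cite[Chapter~X]{Har}.

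\end{document}
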